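\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}(#1)}}
\newcommand{\access}{\ensuremath{\mathsf{access}}}
\newcommand{\rank}{\ensuremath{\mathsf{rank}}}
\newcommand{\select}{\ensuremath{\mathsf{select}}}
\newcommand{\psum}{\ensuremath{\mathsf{sum}}}
\newcommand{\search}{\ensuremath{\mathsf{search}}}
\newcommand{\Ho}{\mathcal{H}_0}

\begin{document}

\title{Simple Fully-Compressed Sequence Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Barbay, Claude, Gagie, Navarro and
Nekrich: a sequence $s[1..n]$ over alphabet $[1..\sigma]$, with zero-order
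entropy $\Ho(s)$, can be stored in $n\Ho(s)+o(n)(\Ho(s)+1)$ bits so that
\access, \rank\ and \select\ take $\Oh{\lg\lg\sigma}$ time, and either \access\
or \select\ takes constant time. The known proof reduces the problem to three
other sequence representations. Ours assumes only prefix sums and predecessor
search, two standard tools that those representations also use.

We round code lengths up to perfect squares. This splits the alphabet into so
few classes that table lookups can replace wavelet trees. One slowly growing
sampling rate then gives both variants of the theorem from a single
construction, and the space is bounded one character at a time. The
$\Oh{\lg\Ho(s)}$ average query time follows as well.
\end{abstract}

\section{Introduction}

Compressed text indexes, binary relations and permutations are often built on
one common component: a sequence that occupies little space and can still be
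queried quickly \cite{FMMN07,GMR06,BCGNN14}. Given $s[1..n]$ over alphabet
$[1..\sigma]$, let $|s|_a$ be the number of times $a$ occurs in $s$. The queries
are the following:
\begin{description}
\item[$s.\access(i)$] is the character $s[i]$;
\item[$s.\rank_a(i)$] counts the copies of $a$ in $s[1..i]$, for $0\le i\le n$; and
\item[$s.\select_a(j)$] locates the $j$th copy of $a$, for $1\le j\le |s|_a$.
\end{description}
The space is measured against $n\Ho(s)=\sum_a|s|_a\lg(n/|s|_a)$, and whatever
exceeds this amount is the \emph{redundancy}.

Barbay et al.~\cite[Thm.~2]{BCGNN14} showed that a redundancy of
$o(n)(\Ho(s)+1)$ bits suffices to answer all three queries in
$\Oh{\lg\lg\sigma}$ time, with constant time for \select\ (variant~(i)) or for
\access\ (variant~(ii)). Their argument is a short reduction. It splits $s$ into
pieces and passes them to multiary wavelet trees \cite{FMMN07}, to the structure
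of Golynski et al.~\cite{GMR06}, and to the index of Grossi et
al.~\cite{GOR10}. A complete proof along these lines includes all three
constructions and the results on which they rest.

In this article we prove the same theorem without assuming any representation
of non-binary sequences. We quote two facts, on prefix sums and on predecessor
search, and the rest is four short lemmas. Table~\ref{tab:compare} compares the
two proofs.

\begin{table}[t]
\caption{Ingredients of the known proof and of ours.}
\label{tab:compare}
\medskip
\centering
\small
\begin{tabular}{l|l|l}
 & Barbay et al.~\cite{BCGNN14} & This article \\
\hline
number of classes & $\lceil\lg^2 n\rceil$ & $2\lceil\sqrt{\lg n}\,\rceil$ \\
sequences of class labels & multiary wavelet trees \cite{FMMN07}
   & table lookup (Lemma~\ref{lem:small}) \\
small classes & multiary wavelet trees \cite{FMMN07} & Lemma~\ref{lem:large} \\
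large classes, variant (i) & Golynski et al.~\cite{GMR06} & Lemma~\ref{lem:large} \\
large classes, variant (ii) & Grossi et al.~\cite{GOR10} & Lemma~\ref{lem:large}
\end{tabular}
\end{table}

Our technique, described in Section~\ref{sec:partitioning}, keeps their plan of
grouping characters into classes by frequency. It makes three changes, each of
which uses the slack that the term $o(n)\Ho(s)$ allows.
\begin{enumerate}
\item Barbay et al.\ round the code length $\lg(n/|s|_a)$ to within $1/\lg n$
bits. For all but the $\lceil\sqrt{\lg n}\,\rceil$ most frequent characters, we
can afford to round code lengths to perfect squares. Only $\Oh{\sqrt{\lg n}}$
classes remain, so the class labels can be handled by table lookup, with no
wavelet tree.
\item The sampling rate $\tau$ only has to tend to infinity. We let it grow so
slowly that $\tau^2$ steps fit in the time bound. A linear scan then completes
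a \rank\ query in either variant, and the two variants differ only in whether
we write down a permutation or its inverse.
\item We charge each bit to an occurrence of a character. The main estimate is
that the $j$th heaviest of several objects carries at most a fraction $1/j$ of
their total weight. We apply it once to characters and once to blocks.
\end{enumerate}

The building blocks themselves are known, and we credit them in
Section~\ref{sec:related}. Our contribution is to show that, with these three
changes, their most elementary forms are enough for the full theorem. We also
obtain the two corollaries that accompany it \cite[Cors.~3 and~4]{BCGNN14}.
Section~\ref{sec:rate}, which the theorem does not need, recovers the explicit
rate at which the redundancy vanishes in the original proof.

\section{Related work} \label{sec:related}

\paragraph{\em Small alphabets.}
Wavelet trees \cite{GGV03} reduce a query on a sequence to $\Oh{\lg\sigma}$
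queries on bitmaps. Ferragina et al.~\cite{FMMN07} extend the table-based
bitmaps of Raman et al.~\cite{RRR07} to very small alphabets, and arrange such
sequences in a multiary tree to reach constant time on polylogarithmic
alphabets. Our Lemma~\ref{lem:small} plays the role of a single node of that
tree. Its proof encodes a block by its index in a sorted list of blocks, an idea
of Ferragina and Venturini~\cite{FV07}.

\paragraph{\em Large alphabets.}
Golynski et al.~\cite{GMR06} cut the sequence into chunks and store the
permutation that sorts each chunk. They invert it with the cycle shortcuts of
Munro et al.~\cite{MRRR03} (see also Hellman~\cite{Hel80}), and answer \rank\ by
predecessor search on sampled positions. In their version with constant-time
\access, the time for \rank\ slightly exceeds $\Oh{\lg\lg\sigma}$. Grossi et
al.~\cite{GOR10} avoid this excess with an index based on monotone minimal
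perfect hashing \cite{BBPV09} and blind tries. Our Lemmas~\ref{lem:chunks}
and~\ref{lem:large} are the construction of Golynski et al.\ with a different
sampling rule, and we prove them in full. Adjustable sampling rates have been
used for related tradeoffs \cite{BN15,FKKP18}.

\paragraph{\em Partitioning the alphabet.}
The three components of Section~\ref{sec:partitioning}, and the formulas that
combine them, are due to Barbay et al.~\cite{BCGNN14}. Closest to our choice of
classes is the ``dense'' scheme of their experiments, which groups characters by
the logarithm of their position in frequency order and can give the most
frequent ones classes of their own. That scheme has about $\lg\sigma$ classes,
and their analysis of it, which uses inequality~(\ref{eq:order}) below and
$\gamma$-codes, leaves an additive $\Oh{n}$ bits. Belazzougui and
Navarro~\cite{BN15} improve the query times of the theorem by placing faster
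components in the original partitioning. Arroyuelo et al.~\cite{ACLRRS23}
replace the sequence of labels by one bitmap per class, at the cost of a slow
\access. We know of no earlier proof of the theorem that avoids both wavelet
trees and a separate structure for variant~(ii).

\paragraph{\em Prefix sums and predecessors.}
We work on a RAM with $\Omega(\lg n)$-bit words, into which shorter fields are
packed. Inside $\Oh{\cdot}$, we read $\lg x$ as $\lg(2+x)$. We use the following
two results, whose space bounds include any tables they need. The first is a
compressed bitmap that holds a list in unary, and the second is a static y-fast
trie.

\begin{fact}[{\cite[Lemmas 2.1 and 4.1]{RRR07}}] \label{fact:sums}
Let $x_1,\ldots,x_z$ be nonnegative integers and $N=z+\sum_i x_i$. The list can
be stored in $z\lg(eN/z)+\Oh{N\lg\lg N/\lg N}$ bits, which is always $\Oh{N}$,
so that $\psum(j)=x_1+\cdots+x_j$ and $\search(y)=\min\{j:\psum(j)\ge y\}$ take
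constant time.
\end{fact}

\begin{fact}[\cite{Wil83,FKS84}] \label{fact:pred}
A set of $z$ integers from $[1..U]$ can be stored in $\Oh{(z+1)\lg U}$ bits so
that, given $y$, the number of elements at most $y$ is found in $\Oh{\lg\lg U}$
worst-case time.
\end{fact}

\section{Coarse alphabet partitioning} \label{sec:partitioning}

As in the original theorem, the alphabet $[1..\sigma]$ is \emph{effective}: all
its characters occur in $s$, so $\sigma\le n$. We may assume that $n$ exceeds a
suitable constant. Sort the characters by nonincreasing frequency, and let
$r(a)$ be the position of $a$ in this order. Each of the first $r(a)$ characters
occurs at least $|s|_a$ times, so
\begin{equation} \label{eq:order}
\lg r(a) ~\le~ h(a), \qquad\text{where } h(a)=\lg(n/|s|_a).
\end{equation}
Note that $n\Ho(s)=\sum_i h(s[i])$.

Let $K=\lceil\sqrt{\lg n}\,\rceil$. We call $a$ \emph{frequent} if $r(a)\le K$
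and \emph{rare} otherwise. A rare character has \emph{level}
\[ k(a) ~=~ \bigl\lceil\sqrt{\lg r(a)}\,\bigr\rceil ~\le~ K . \]
Each frequent character forms a class by itself, and the rare characters of each
level form one class. We store three components:
\begin{enumerate}
\item The sequence $m[1..\sigma]$ of class labels, over $[1..2K]$. Here
$m[a]=r(a)$ if $a$ is frequent and $m[a]=K+k(a)$ if $a$ is rare.
\item The sequence $t[1..n]$ with $t[i]=m[s[i]]$.
\item For each label $\ell$ in use, the subsequence $s_\ell$ of $s$ formed by the
characters labeled $\ell$. These $\sigma_\ell$ characters are renamed
$1,\ldots,\sigma_\ell$, with $a$ becoming $m.\rank_\ell(a)$.
\end{enumerate}
If $\sigma_\ell=1$, then $s_\ell$ is constant, its queries are trivial, and we
store nothing for it. From the definitions,
\begin{equation} \label{eq:queries}
\begin{aligned}
s.\access(i) &= m.\select_\ell(s_\ell.\access(t.\rank_\ell(i)))
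   &&\text{with } \ell=t[i],\\
s.\rank_a(i) &= s_\ell.\rank_c(t.\rank_\ell(i))
   &&\text{with } \ell=m[a],\ c=m.\rank_\ell(a),\\
s.\select_a(j) &= t.\select_\ell(s_\ell.\select_c(j))
   &&\text{with } \ell=m[a],\ c=m.\rank_\ell(a).
\end{aligned}
\end{equation}

\begin{example}
For $s=\texttt{abracadabra}$ we have $K=2$. Take \texttt{a} and \texttt{b} as the
frequent characters; then \texttt{c}, \texttt{d} and \texttt{r} have level~2.
Thus $m=(1,2,4,4,4)$, $t=(1,2,4,1,4,1,4,1,2,4,1)$ and $s_4=(3,1,2,3)$. The second
\texttt{r} is at position $t.\select_4(s_4.\select_3(2))=t.\select_4(4)=10$.
\end{example}

\subsection{Space analysis}

Fix an integer $\tau$ with $1\le\tau\le\sqrt{\lg K}$. A rare character $a$ has
$r(a)>K$, so its level $k$ satisfies $k>\sqrt{\lg K}\ge\tau$. In particular
$k\ge2$, and hence
\begin{equation} \label{eq:level}
k^2/4 ~\le~ (k-1)^2 ~<~ \lg r(a) ~\le~ k^2 .
\end{equation}
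The last inequality shows that at most $2^{k^2}$ characters have level $k$.

We assign a \emph{length} $\lambda_\ell$ to each label in use. The label of a
frequent character $a$ has length $h(a)$, and the label $K+k$ has length $k$.
These lengths nearly satisfy Kraft's inequality:
\begin{equation} \label{eq:kraft}
\sum_\ell 2^{-\lambda_\ell}
~\le~ \sum_{a\text{ frequent}}\frac{|s|_a}{n}+\sum_{k>\sqrt{\lg K}}2^{-k}
~\le~ W, \qquad\text{where } W=1+2^{1-\sqrt{\lg K}} .
\end{equation}

\begin{lemma} \label{lem:space}
Suppose each occurrence of a label $\ell$ in $t$ or $m$ costs
$\lambda_\ell+\lg W$ bits, and each entry of $s_{K+k}$ costs $k^2+\Oh{k^2/\tau}$
bits. Then the total cost is at most
\begin{equation} \label{eq:space}
(1+\Oh{1/\tau})\,n\Ho(s)+\Oh{n/\lg\lg n}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\lg W=\Oh{1/\lg K}$, the at most $2n$ terms $\lg W$ add up to
$\Oh{n/\lg\lg n}$. The lengths of the frequent characters' labels in $m$ add up
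to at most $K\lg n$. We charge everything else to occurrences in $s$.

An occurrence of a frequent character $a$ pays $h(a)$, for its label in $t$. An
occurrence of a rare character $a$ of level $k$ pays $k$ for its label in $t$, at
most $k$ for its share of $m[a]$, and the cost of its entry in $s_{K+k}$. Using
$k\le k^2/\tau$, then (\ref{eq:level}) and (\ref{eq:order}), this is
\[ 2k+k^2+\Oh{k^2/\tau} ~=~ (k-1)^2+\Oh{k^2/\tau} ~\le~ (1+\Oh{1/\tau})\,h(a). \]
Summing over the positions of $s$ gives (\ref{eq:space}).
\end{proof}

\subsection{Concrete representation}

It remains to support queries on the components at these costs. We treat all of
them in the same way, by first cutting them into chunks.

\begin{lemma} \label{lem:chunks}
Let a sequence $u$ over $[1..q]$ be cut into chunks $u_1,\ldots,u_d$ of length
$b$, the last one possibly shorter. Given a suitable list of $qd$ integers with
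sum $|u|$, stored with Fact~\ref{fact:sums}, any query on $u$ reduces in constant
time to one query of the same kind on a chunk.
\end{lemma}

\begin{proof}
Entry $(a-1)d+j$ of the list is $|u_j|_a$. The number of copies of $a$ in the
first $j$ chunks is then $S(a,j)=\psum((a-1)d+j)-\psum((a-1)d)$. If position $i$
of $u$ is position $i'$ of chunk $j$, then $u[i]=u_j[i']$ and
$u.\rank_a(i)=S(a,j-1)+u_j.\rank_a(i')$. The $x$th copy of $a$ lies in chunk
$j=\search(\psum((a-1)d)+x)-(a-1)d$, and its position in $u$ is
$(j-1)b+u_j.\select_a(x-S(a,j-1))$.
\end{proof}

For $t$ and $m$, the alphabet is so small that we can tabulate every possible
chunk.

\begin{lemma} \label{lem:small}
Let $u$ be a sequence of length at most $n$, formed by labels in use. It can be
stored in $\sum_i(\lambda_{u[i]}+\lg W)+\Oh{n/\lg\lg n}$ bits so that all three
queries take constant time.
\end{lemma}

\begin{proof}
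Apply Lemma~\ref{lem:chunks} with $q=2K$ and $b=\lceil\lg^{3/4}n\rceil$, padding
the last chunk to full length with any label in use. There are
$d=\Oh{n/\lg^{3/4}n}$ chunks.

Give each string $v$ of $b$ labels in use the weight $2^{-\sum_i\lambda_{v[i]}}$,
and list these strings by nonincreasing weight. There are at most
$q^b=n^{o(1)}$ of them, so a table holding the answer to every query on every
listed string takes $n^{o(1)}$ bits.

We encode a chunk by its index in the list, written in binary. Every code has at
most $1+b\lg q=o(\lg n)$ bits and so fits in a word. By (\ref{eq:kraft}) the
weights add up to at most $W^b$. The $j$th string $v$ therefore has weight at
most $W^b/j$, and its code has length at most
\[ 1+\lg j ~\le~ 1+\sum_{i=1}^b(\lambda_{v[i]}+\lg W). \]
Using the bound $1+b\lg q$ for the last chunk, the concatenated codes take at
most $\sum_i(\lambda_{u[i]}+\lg W)+d+b\lg q$ bits. We locate them by storing
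their lengths with Fact~\ref{fact:sums}. A query on a chunk reads its code and
looks up the answer.

Both the list of lengths and the list of Lemma~\ref{lem:chunks} have
$z\le qd=\Oh{n/\lg^{1/4}n}$ and $N=\Oh{n\lg\lg n}$. As $z\lg(eN/z)$ increases
with both $z$ and $N$ for $z\le N$, they take $\Oh{n\lg\lg n/\lg^{1/4}n}$ bits.
Thus all the overheads are $\Oh{n/\lg\lg n}$.
\end{proof}

For the sequences $s_\ell$, we represent each chunk by the permutation that
sorts it.

\begin{lemma} \label{lem:large}
Let $u$ be a sequence over $[1..q]$, with $2\le q\le|u|\le n$. It can be stored
in $|u|\,(\lceil\lg q\rceil+\Oh{1+(\lg q)/\tau})$ bits so that \rank\ takes
$\Oh{\tau^2+\lg\lg q}$ time, a chosen one of \access\ and \select\ takes constant
time, and the other takes $\Oh{\tau}$ time.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:chunks} with $b=q$. There are $d\le2|u|/q$ chunks, so its
list takes $\Oh{|u|}$ bits. It suffices to store each chunk $v$ in
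$|v|\lceil\lg q\rceil+\Oh{q+(q\lg q)/\tau}$ bits with the stated query times. The
records of the full chunks are padded to a common size, so we need no pointers to
them.

Call the pairs $(v[i],i)$ \emph{keys}, and sort them lexicographically. Let
$\pi(x)$ be the second component of the $x$th key; then $\pi$ is a permutation of
$[1..|v|]$. Store the counts $|v|_1,\ldots,|v|_q$ with Fact~\ref{fact:sums}, in
$\Oh{q}$ bits. The $x$th key is $(\search(x),\pi(x))$, and
\begin{align*}
v.\access(i) &= \search(\pi^{-1}(i)),\\
v.\select_a(j) &= \pi(\psum(a-1)+j),\\
v.\rank_a(i) &= (\text{number of keys at most }(a,i))-\psum(a-1).
\end{align*}

\emph{Evaluating $\pi$ and $\pi^{-1}$.}
Let $f=\pi$ if \select\ is to take constant time, and $f=\pi^{-1}$ otherwise.
Write $f$ down in $|v|\lceil\lg q\rceil$ bits. On each cycle of $f$, of length
$L$, mark $\lfloor L/\tau\rfloor$ elements spaced $\tau$ steps apart. A cycle
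without marks is shorter than $\tau$, and on any other cycle fewer than $2\tau$
steps lead from each mark to the next. For each mark, store the preceding mark on
its cycle (itself, if it is the only one). These values fill an array of
$\Oh{(q\lg q)/\tau}$ bits. A list of zeros and ones, stored in $\Oh{q}$ bits with
Fact~\ref{fact:sums}, identifies the marks and gives their indices in the array.

To compute $f^{-1}(y)$, start at $y$ and apply $f$ repeatedly. The first time we
stand on a mark, possibly $y$ itself, we jump to the preceding mark. We stop when
an application of $f$ yields $y$, and return its argument. On a cycle with marks,
$y$ lies between the two ends of the jump, so in every case we make fewer than
$4\tau$ steps. This gives the times for \access\ and \select.

\emph{Counting keys.}
Regard the keys as integers in $[1..q^2]$, and store every $\tau$th one with
Fact~\ref{fact:pred}, in $\Oh{(q/\tau+1)\lg q}$ bits. In $\Oh{\lg\lg q}$ time we
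find the number $g$ of stored keys that are at most $(a,i)$. The only keys still
in doubt are those with indices strictly between $g\tau$ and $(g+1)\tau$. We
compute each of them in $\Oh{\tau}$ time and compare it with $(a,i)$.
\end{proof}

\begin{example}
Let $v=(3,1,3,2,1,3)$ and $\tau=2$, so $\pi=(2,5,4,1,3,6)$. On the cycle
$1\to2\to5\to3\to4\to1$ we mark $1$ and $5$. To find $\pi^{-1}(3)=5$ we walk
$3\to4\to1$, jump to $5$, and see that $\pi(5)=3$. The stored keys are $(1,5)$,
$(3,1)$ and $(3,6)$. For $v.\rank_3(4)$ we get $g=2$, compute the fifth key,
$(3,3)\le(3,4)$, and return $5-\psum(2)=2$.
\end{example}

We can now prove the theorem of Barbay et al.

\begin{theorem} \label{thm:main}
Any sequence $s[1..n]$ over effective alphabet $[1..\sigma]$ has a representation
of $n\Ho(s)+o(n)(\Ho(s)+1)$ bits that answers \rank\ in $\Oh{\lg\lg\sigma}$ time
and either
\begin{enumerate}
\item[(i)] \select\ in $\Oh{1}$ time and \access\ in $\Oh{\lg\lg\sigma}$ time, or
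\item[(ii)] \access\ in $\Oh{1}$ time and \select\ in $\Oh{\lg\lg\sigma}$ time.
\end{enumerate}
\end{theorem}

\begin{proof}
Store $t$ and $m$ with Lemma~\ref{lem:small}, and each $s_\ell$ having
$\sigma_\ell\ge2$ with Lemma~\ref{lem:large}. Since $\sigma_{K+k}\le2^{k^2}$ and
$\tau<k$, an entry of $s_{K+k}$ takes $k^2+\Oh{k^2/\tau}$ bits. The sizes and
addresses of the components take $\Oh{K\lg n}$ bits. By Lemma~\ref{lem:space},
the total space is bounded by (\ref{eq:space}). We choose
$\tau=\lfloor\sqrt{\lg\lg K}\rfloor$. This tends to infinity with $n$,
independently of $s$, so the space is as claimed.

By (\ref{eq:queries}), a query on $s$ takes constant time plus one query of the
same kind on some $s_\ell$. Let $a$ be the character involved, which is $s[i]$ in
the case of \access. If $a$ is frequent, the query on $s_\ell$ is trivial. If $a$
is rare, of level $k$, it takes constant time for the operation chosen in
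Lemma~\ref{lem:large} and $\Oh{\tau^2+\lg\lg\sigma_\ell}$ time for the other two.
Now $\tau^2\le\lg\lg K<\lg\lg r(a)$, and $\lg\sigma_\ell\le k^2<4\lg r(a)$ by
(\ref{eq:level}). The time is therefore $\Oh{\lg\lg r(a)}$, and $r(a)\le\sigma$.
\end{proof}

By (\ref{eq:order}), the time $\Oh{\lg\lg r(a)}$ is also $\Oh{\lg h(a)}$. By
concavity, $\sum_a\frac{|s|_a}{n}\lg(2+h(a))\le\lg(2+\Ho(s))$. This gives the
adaptive bounds.

\begin{corollary} \label{cor:average}
In Theorem~\ref{thm:main}, a query involving character $a$ takes
$\Oh{\lg\lg\min(\sigma,n/|s|_a)}$ time. If each $a$ is involved with probability
$|s|_a/n$, the expected time is $\Oh{\lg\Ho(s)}$.
\end{corollary}

Taking instead $\tau=\lceil C/\epsilon\rceil$ in (\ref{eq:space}), for a large
enough absolute constant $C$, makes both \access\ and \select\ constant-time.

\begin{corollary} \label{cor:constant}
For any constant $0<\epsilon\le1$, we can represent $s$ in
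$(1+\epsilon)n\Ho(s)+o(n)$ bits so that a chosen one of \access\ and \select\
takes $\Oh{1}$ time, the other takes $\Oh{1/\epsilon}$ time, and $\rank_a$ takes
$\Oh{\lg\lg\min(\sigma,n/|s|_a)}$ time.
\end{corollary}

\subsection{Sharpening the redundancy} \label{sec:rate}

The proof of Barbay et al.\ bounds the redundancy by
$\Oh{n(\Ho(s)+1)/\lg\lg\lg n}$, whereas our choice of $\tau$ divides $n\Ho(s)$
only by $\sqrt{\lg\lg\lg n}$. To recover their rate we take
$\tau=\lfloor\lg\lg K\rfloor$, which requires \rank\ in Lemma~\ref{lem:large} to
take $\Oh{\tau+\lg\lg q}$ time. In variant~(i) it already does, because each key
is computed in constant time. In variant~(ii) we replace the final scan by a
blind search \cite{AFK84,FG99}, as Grossi et al.~\cite{GOR10} do.

Write the keys as binary strings of a common length $\Oh{\lg q}$. For each run of
fewer than $\tau$ unsampled keys, store their binary trie with unary nodes
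suppressed, padding the tries of full runs to a common size. A node records only
its children, the bit position at which it branches, and the range of leaves
below it. At level $k$ this adds $\Oh{\lg\tau+\lg\lg q}=\Oh{k}=\Oh{k^2/\tau}$
bits per entry, so Lemma~\ref{lem:space} still applies.

To place a query $y$ within its run, descend by the bits of $y$ at the recorded
positions, and compute the key $x$ of the leaf reached. If $x=y$ we are done.
Otherwise we find the first position $p$ where they differ, by binary search in
$\Oh{\lg\lg q}$ time. No node on the path branches at $p$, since $x$ and $y$
agree at all its branching positions. Let $\nu$ be the first node on the path
that is a leaf or branches after $p$. The keys below $\nu$ agree with $x$ through
position $p$, so they compare with $y$ as $x$ does. Every other key of the run
first differs from $x$ before $p$, so it compares with $y$ as it does with $x$.
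Hence $y$ falls just before the leaves below $\nu$ if $y<x$, and just after them
otherwise.

We have computed a single key and visited $\Oh{\tau}$ nodes, as required. Since
$\tau<\lg\lg r(a)$ for every rare $a$, all query times remain
$\Oh{\lg\lg r(a)}$, and (\ref{eq:space}) gives the following.

\begin{corollary} \label{cor:rate}
The times of Theorem~\ref{thm:main} and Corollary~\ref{cor:average} can be
achieved with a redundancy of $\Oh{n\Ho(s)/\lg\lg\lg n+n/\lg\lg n}$ bits.
\end{corollary}

\section{Conclusions and future work}

We have derived both variants of the theorem of Barbay et al.\ directly from
prefix sums and predecessor search. Once the classes are coarse enough, every
component can be cut into chunks by the same lemma, and every chunk is stored
either as an index into a table or as a permutation.

Our argument leaves two questions.
\begin{enumerate}
\item Belazzougui and Navarro~\cite{BN15} reach the optimal \rank\ time,
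$\Oh{\lg(\lg\sigma/\lg w)}$ for word size $w$, within the space of
Theorem~\ref{thm:main}. That bound is constant on all polylogarithmic alphabets,
which our tables do not cover. Does it have an equally short proof?
\item Lemma~\ref{lem:space} relies on each character having a single code
length. Can a similar accounting handle lengths that depend on the context, and
so compress the redundancy to high-order entropy, as Barbay et al.\ ask?
\end{enumerate}

\end{document}
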